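\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\oo}{\omega}
\newcommand{\ee}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Na}{\nabla}
\newcommand{\db}{\bar\partial}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title{\bf\Large A short proof of the convergence of the K\"ahler-Ricci flow
with small initial $E_1$ energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The motivation}

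Chen, Li and Wang \cite{CLW} proved that on a pre-stable Fano manifold the
K\"ahler-Ricci flow converges to a K\"ahler-Einstein metric, provided the initial
metric has controlled curvature and almost minimizes the Chen-Tian functional
$E_1$ \cite{CT}. The difficulty is to keep the curvature bounded for all time.
They do this by alternating parabolic Moser iteration with estimates for the
complex Monge-Amp\`ere equation. The purpose of this paper is to obtain the
curvature bound directly, by integrating the time derivative of the curvature.

\subsection{Small $E_1$ energy and K\"ahler-Einstein metrics}

Throughout, $(M,J,\oo)$ is a compact connected K\"ahler manifold of complex
dimension $n$ with $[\oo]=2\pi c_1(M)$. We prove the main theorem of \cite{CLW}
in the following form. Pre-stability is recalled in Definition \ref{prestable}.

\begin{theo}\label{main}
Let $(M,J)$ be pre-stable and let $\inf_{[\oo]}E_1>-\infty$. To each $\La>0$
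there corresponds $\ee=\ee(\La,M,J)>0$ with the following property. If a K\"ahler
metric $\oo_0\in[\oo]$ satisfies
\begin{equation}\label{hyp}
|Rm|(\oo_0)\le\La,\qquad E_1(\oo_0)\le\inf E_1+\ee,
\end{equation}
then the K\"ahler-Ricci flow starting from $\oo_0$ converges exponentially, in
every $C^k$ norm, to a K\"ahler-Einstein metric on $(M,J)$.
\end{theo}

A bound on the initial potential can take the place of pre-stability.

\begin{theo}\label{main2}
Let $\inf_{[\oo]}E_1>-\infty$. Given $B,\La>0$, there is $\ee=\ee(B,\La,\oo)>0$
such that the same conclusion holds for every K\"ahler metric
$\oo_0=\oo+\pbp\phi$ satisfying \eqref{hyp} and $|\phi|\le B$.
\end{theo}

\begin{rem}
These statements contain Theorems 1.1 and 1.5 of \cite{CLW}. Both of those assume
in addition that $Ric(\oo_0)>-1+\delta$, and the second also assumes that $M$
carries no nonzero holomorphic vector field. The Ricci bound is already absent
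from the related theorems of Chen-Li \cite{CL}. Our contribution is the proof.
\end{rem}

\subsection{The relation between $E_0$ and $E_1$}

Let $Y$ denote the mean value of $|\Na h|^2$, where $h$ is the Ricci potential of
a metric. The smallness of $E_1-\inf E_1$ is used only through the next
inequality.

\begin{theo}\label{energy}
If $\inf_{[\oo]}E_1>-\infty$, then every K\"ahler metric in $[\oo]$ satisfies
\[
Y\le n\,(E_1-\inf E_1),
\]
and the $K$-energy $E_0$ has a lower bound on $[\oo]$.
\end{theo}

By Pali's identity \eqref{pali}, this is a reformulation of the formula relating
$\inf E_1$ and $\inf E_0$ in \cite[Theorem 1.7]{CLW}. It was proved there using
both a Calabi-Yau continuity path and the flow. Rubinstein \cite{Ru} found another
proof, which passes through $E_n$ and Ding's functional. We derive it in a few
lines by comparing two growth rates.

\subsection{Main ideas of the proofs and earlier work}

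The proof of Theorem \ref{main} is a continuity argument with two halves.

\medskip
{\bf STEP 1:} While the curvature is bounded and $Y$ is small, $Y$ decays
exponentially. This mechanism is due to Phong-Sturm \cite{PS}, who assumed a
curvature bound for all time. We take from them the evolution formula for $Y$ and
the use of a spectral gap for $\db$ on vector fields, and we include proofs of
both.

\medskip
{\bf STEP 2:} While the curvature is bounded, every derivative of the tensor
$Ric-g$ is bounded pointwise by a fixed positive power of $Y$ (Lemma
\ref{interp}). This is an elementary fact about a single metric, and it requires
no bound on the diameter or the Sobolev constant. The time derivative of the
curvature is linear in $Ric-g$ and its second derivatives. By Step 1 its integral
in time is small, so the curvature bound is never lost.

\medskip
The closest later proofs that we know are those of Chen-Li
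\cite[Theorem 1.10]{CL} and Z. Zhang \cite[Theorem 1.2]{Zh}, which start from
small Calabi energy. Chen and Li retain Moser iteration, the normalization of the
K\"ahler potential and the Monge-Amp\`ere estimates, and they use Sprouse's
diameter theorem \cite{Sp}. Zhang uses Yau's second order estimate, follows an
eigenvalue of a weighted Laplacian along the flow by means of a gradient estimate
for its eigenfunctions, and concludes with a separate convergence theorem. None
of these steps is needed below. We also make no use of Perelman's estimates,
which underlie the convergence theorems in \cite{PSSW,TZ}, or of the
\L ojasiewicz inequality of Sun-Wang \cite{SW}.

The individual devices in Step 2 have precedents. Interpolating and then
integrating in time goes back to Hamilton \cite{Ha82}, and is used in \cite{SW} to
keep a flow near a given Einstein metric. Passing from an $L^2$ bound to a
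pointwise bound on a small ball appears in \cite[Lemma 3]{PSSW}. Our use of Myers'
theorem replaces \cite{Sp} in the easy case where the Ricci tensor has a
Lipschitz bound.

\subsection{The organization}

Section \ref{setup} fixes notation and states the standard results that we quote.
Theorem \ref{energy} is proved in Section \ref{secenergy}. Section \ref{seclem}
contains two lemmas about a single metric. Theorems \ref{main} and \ref{main2} are
proved in Sections \ref{secmain} and \ref{secmain2}.

\section{Setup and known results}\label{setup}

\subsection{Notation and the energy functionals}

Let $\cK$ be the set of K\"ahler metrics $g$ on $(M,J)$ whose K\"ahler form
$\oo_g$ lies in $[\oo]$, and let $V=\int_M\oo^n$. For $g\in\cK$ we write
$D=\Na+\bar\Na$ for the Levi-Civita connection split into types,
$\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, and
$\|Q\|^2=\frac1V\int_M|Q|^2\oo_g^n$. The Ricci potential $h$ is determined up to a
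constant by the first equation in
\[
S_{i\bar j}:=R_{i\bar j}-g_{i\bar j}=h_{i\bar j},\qquad
Z:=g^{i\bar j}h_{\bar j}\,\partial_i,\qquad Y:=\|\Na h\|^2=\|Z\|^2 .
\]
Thus $\Delta h=R-n$ and $|\db Z|=|\Na\Na h|$. The space of holomorphic vector
fields on $(M,J)$ is denoted by $\fh$. Every smooth $(1,0)$ vector field $X$
satisfies the Bochner-Kodaira identity
\begin{equation}\label{BK}
\|\Na X\|^2=\|\db X\|^2+\frac1V\int_M Ric(X,\bar X)\,\oo_g^n .
\end{equation}

The $K$-energy vanishes at $\oo$, and along any path $\oo_s=\oo+\pbp\phi_s$ it
satisfies
\begin{equation}\label{E0}
\frac{dE_0}{ds}=-\frac1V\int_M\dot\phi_s\,(R-n)\,\oo_s^n
=-\frac1V\int_M h\,\frac{\partial}{\partial s}(\oo_s^n).
\end{equation}
Pali \cite{Pa} showed that the functional $E_1$, normalized as in \cite{CT,CLW},
is given by
\begin{equation}\label{pali}
E_1=2E_0+\frac1n\big(Y-Y(\oo)\big).
\end{equation}
The reader may take this identity as the definition of $E_1$.

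\subsection{The K\"ahler-Ricci flow}

The flow is $\partial_tg=g-Ric=-S$. For every initial metric in $\cK$ it has a
smooth solution in $\cK$ for all $t\ge0$ \cite{Cao}. Given a sequence of constants
$A=(A_0,A_1,\dots)$, put
\[
\cK_A=\{g\in\cK\;:\;|D^kRm|\le A_k\text{ for all }k\ge0\}.
\]
We use the doubling time estimate and the derivative estimates in the following
form.

\begin{lem}[\cite{Ha95,Shi}]\label{shi}
There are $\tau>0$ and a sequence $A$, depending only on $n$ and $\La$, such that
every solution with $|Rm|(0)\le\La$ satisfies $|Rm|\le2\La$ on $[0,\tau]$. If
moreover $|Rm|\le3\La$ on $[\tau,t]$ for some $t\ge\tau$, then $g(t)\in\cK_A$.
\end{lem}

The next computation is well known.

\begin{lem}[cf. \cite{PS}]
Along the flow,
\begin{align}
\frac{dE_0}{dt}&=-Y,\qquad Y(t)\le e^t\max_M|\Na h|^2(0),\label{growth}\\
\frac{dY}{dt}&\le-2\|\db Z\|^2+(n+1)\,Y\max_M|S|.\label{dY}
\end{align}
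\end{lem}

\begin{proof}
We have $\partial_t\oo_g^n=-\Delta h\,\oo_g^n$, so \eqref{E0} gives the first
formula. Differentiating the definition of $h$ gives
$\partial_th=\Delta h+h+c(t)$, and hence
\[
(\partial_t-\Delta)|\Na h|^2=|\Na h|^2-|\Na\Na h|^2-|\Na\bar\Na h|^2 .
\]
The maximum principle yields the bound on $Y(t)$. Integrating over $M$ and
applying \eqref{BK} to $Z$, we find
\[
\frac{dY}{dt}=-2\|\db Z\|^2-\frac1V\int_M\big(S(Z,\bar Z)+(\tr_gS)|Z|^2\big)\oo_g^n,
\]
which implies \eqref{dY}.
\end{proof}

\subsection{Limits of complex structures}

Let $\Aut_r(M,J)$ be the reductive part of the identity component of $\Aut(M,J)$,
that is, the complexification of a maximal compact subgroup. All dimensions are
complex. In particular $\dim\Aut_r(M,J)\le\dim\fh$.

\begin{defi}[\cite{CLW}, {\cite[Definition 3.2]{CL}}]\label{prestable}
$(M,J)$ is \emph{pre-stable} if
\[
\dim\Aut_r(M,J')\le\dim\Aut_r(M,J)
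\]
for every Fano complex structure $J'$ in the $C^\infty$ closure of the orbit of
$J$ under diffeomorphisms. (Taking the closure in a weaker topology would only
strengthen the hypothesis.)
\end{defi}

We quote two classical theorems. The first is Cheeger-Gromov compactness in its
K\"ahler form \cite[Theorem 4]{PS}, combined with Cheeger's injectivity radius
estimate \cite{Ch}. Note that all metrics in $\cK$ have the same volume.

\begin{theo}\label{CG}
Let $g_j\in\cK_A$ have uniformly bounded diameters. After passing to a
subsequence, there are diffeomorphisms $F_j$ of $M$ such that $F_j^*(g_j,J)$
converges in $C^\infty$ to a K\"ahler structure $(g_\infty,J_\infty)$ on $M$.
\end{theo}

\begin{theo}[Matsushima \cite{Mat}]\label{mats}
If $(M,J')$ has a K\"ahler metric with $Ric=g$, then every holomorphic vector
field on $(M,J')$ belongs to the Lie algebra of $\Aut_r(M,J')$.
\end{theo}

\section{Energy functionals $E_0$ and $E_1$}\label{secenergy}

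\begin{proof}[Proof of Theorem \ref{energy}]
Set $f=E_1-\inf E_1-Y/n$. By \eqref{pali}, $f-2E_0$ is constant on $\cK$, so both
assertions follow once we show $f\ge0$. Clearly $-nf\le Y$. Along the flow
starting from any given metric we therefore have $f'=-2Y\le2nf$, and so
$f(t)\le e^{2nt}f(0)$. By \eqref{growth},
\[
-nf(0)\,e^{2nt}\le-nf(t)\le Y(t)\le e^t\max_M|\Na h|^2(0).
\]
Since $2n>1$, letting $t\to\infty$ gives $f(0)\ge0$.
\end{proof}

As usual (cf. \cite{Mab}), the lower bound of $E_0$ forces the Futaki invariant to
vanish.

\begin{lem}\label{futaki}
If $\inf E_1>-\infty$, then for every $g\in\cK$ the field $Z$ is
$L^2(g)$-orthogonal to $\fh$.
\end{lem}

\begin{proof}
Let $X\in\fh$ and let $\sigma_s$, $s\in\mathbb R$, be the flow of $\xi=X+\bar X$.
By \eqref{E0} and a change of variables,
\[
\frac d{ds}E_0(\sigma_s^*g)=-\frac1V\int_Mh\,\mathcal L_\xi\oo_g^n
=\frac2V\,{\rm Re}\int_MX(h)\,\oo_g^n .
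\]
The right side does not depend on $s$, so it vanishes because $E_0$ is bounded
below. Apply this to $X$ and $\sqrt{-1}X$, and note that
$X(h)=\langle X,Z\rangle$.
\end{proof}

\section{Two technical lemmas}\label{seclem}

Fix a sequence $A$, and put $\alpha=\frac1{8(n+1)}$.

\subsection{Estimate of the Ricci curvature}

\begin{lem}\label{interp}
There are constants $C_k=C_k(n,A)$ such that every $g\in\cK_A$ satisfies
\[
\max_M|D^kS|\le C_kY^\alpha,\qquad k=0,1,2,\dots
\]
\end{lem}

\begin{proof}
All constants in this proof depend only on $n$, $A$ and the order of the
derivative. Each $a_k:=\max_M|D^kS|$ is bounded by such a constant. Since
$S_{i\bar j}=h_{i\bar j}$, one integration by parts gives
\[
\|S\|^2\le C\|\Na h\|\,\|DS\|\le CY^{1/2}.
\]

By Myers' argument there is $r=r(n)$ such that no geodesic of length $r$ along
which $Ric\ge g/2$ is minimizing. Take a maximal family of disjoint balls of
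radius $r$. The doubled balls cover $M$, and by the Bishop-Gromov inequality they
do so with bounded multiplicity. Summing over them, we see that at least one, say
$U=B(p,2r)$, satisfies
\[
\int_U|S|^2\,d\Vol\le CY^{1/2}\Vol(U).
\]
Let $d(x,p)\le r$ and $a=|S|(x)$. As $a_0$ and $a_1$ are bounded, there is a
constant $c>0$ such that $ca\le r$ and $|S|\ge a/2$ on $B(x,ca)$. We have
$B(x,ca)\subset U\subset B(x,3r)$, so Bishop-Gromov gives
$\Vol B(x,ca)\ge C^{-1}a^{2n}\Vol(U)$. Hence $a^{2n+2}\le CY^{1/2}$. In other
words,
\begin{equation}\label{ball}
|S|\le C'Y^{2\alpha}\quad\text{on the closed ball of radius $r$ about $p$.}
\end{equation}
If $C'Y^{2\alpha}\le\frac12$, then $Ric\ge g/2$ on this ball. No point is then at
distance $r$ from $p$, so \eqref{ball} holds on all of $M$. If
$C'Y^{2\alpha}>\frac12$, we simply use that $a_0$ is bounded. In both cases
$a_0\le CY^{2\alpha}$.

Finally, apply Taylor's formula to $D^kS$ in a parallel frame along the geodesic
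with unit initial vector $v$. This gives
\[
|D_vD^kS|\le\frac2s\,a_k+\frac s2\,a_{k+2}\qquad\text{for all }s>0,
\]
and hence Landau's inequality $a_{k+1}^2\le b^2a_ka_{k+2}$ with $b=b(n)$. The
sequence $b^{k^2}a_k$ is therefore log-convex, and
$a_k^2\le Ca_0a_{2k}\le CY^{2\alpha}$.
\end{proof}

\subsection{Estimate of the $\db$ operator on vector fields}

The following is a variant of \cite[Theorem 3]{PS}. Matsushima's theorem adapts it
to Definition \ref{prestable}.

\begin{lem}\label{gap}
If $(M,J)$ is pre-stable, there is $\gamma=\gamma(A,M,J)>0$ such that every
$g\in\cK_A$ with $Y\le\gamma$ satisfies
\begin{equation}\label{eqgap}
\|\db X\|^2\ge\gamma\|X\|^2\qquad
\text{for all smooth $(1,0)$ vector fields }X\perp\fh .
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are $g_j\in\cK_A$ with $Y(g_j)\to0$ and fields $X_{j,0}\perp\fh$
with $\|X_{j,0}\|=1$ and $\|\db X_{j,0}\|\to0$, all with respect to $g_j$. Let
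$X_{j,1},\dots,X_{j,d}$ be an $L^2(g_j)$-orthonormal basis of $\fh$.

By Lemma \ref{interp}, $\max|S(g_j)|\to0$, so the diameters are bounded by Myers'
theorem. Theorem \ref{CG} gives a smooth limit $(g_\infty,J_\infty)$ of
$F_j^*(g_j,J)$, and $Ric(g_\infty)=g_\infty$. By \eqref{BK}, the sections
$F_j^*X_{j,0},\dots,F_j^*X_{j,d}$ of $TM\otimes\mathbb C$ are bounded in
$W^{1,2}$. Along a subsequence they converge weakly in $W^{1,2}$ and strongly in
$L^2$. The $d+1$ limits are orthonormal, are of type $(1,0)$ for $J_\infty$, and
solve $\db_{J_\infty}X=0$ weakly. Hence they are holomorphic. By Theorem
\ref{mats},
\[
\dim\Aut_r(M,J_\infty)\ge d+1>\dim\fh\ge\dim\Aut_r(M,J),
\]
contrary to pre-stability.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Take $\tau$ and $A$ from Lemma \ref{shi}, then $C_0$ from Lemma \ref{interp} and
$\gamma$ from Lemma \ref{gap}. Fix $\eta\in(0,\gamma]$ with
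$(n+1)C_0\eta^\alpha\le\gamma$. These numbers, and the constants $C$, $C_k'$
below, depend on neither $\ee$ nor the initial metric nor the time.

\medskip
{\bf STEP 1.} (Estimates for $t\in[0,\tau]$.) Theorem \ref{energy} gives
$Y(0)\le n\ee$. On $[0,\tau]$ we have $|Rm|\le2\La$, so $Y'\le CY$ by \eqref{dY}.
Thus $Y(\tau)\le C\ee$, which is less than $\eta$ for small $\ee$. Let
$T\in(\tau,\infty]$ be maximal such that
\begin{equation}\label{boot}
|Rm|\le3\La\quad\text{and}\quad Y\le\eta\qquad\text{on }[\tau,T).
\end{equation}

\medskip
{\bf STEP 2.} (Exponential decay for $t\in[\tau,T)$.) On this interval
$g(t)\in\cK_A$. Lemmas \ref{futaki} and \ref{gap} give $\|\db Z\|^2\ge\gamma Y$,
and Lemma \ref{interp} gives $(n+1)\max|S|\le\gamma$. Hence $Y'\le-\gamma Y$ by
\eqref{dY}. Using Lemma \ref{interp} again, we obtain
\begin{equation}\label{decay}
Y(t)\le C\ee\,e^{-\gamma(t-\tau)},\qquad
|D^kS|(t)\le C_k'\,\ee^\alpha e^{-\alpha\gamma(t-\tau)} .
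\end{equation}

\medskip
{\bf STEP 3.} (The curvature bound.) Since $\partial_tg=-S$, the first variation
formula for the curvature expresses $\partial_tRm$ as a linear combination of
terms $D^2S$ and contractions of $Rm\otimes S$. By \eqref{boot} and \eqref{decay},
\[
\partial_t|Rm|^2\le C\big(|D^2S|+|S|\big)\le C\ee^\alpha e^{-\alpha\gamma(t-\tau)} .
\]
Integrating from $\tau$ gives $|Rm|^2\le4\La^2+C\ee^\alpha$ on $[\tau,T)$. Now fix
$\ee$ so small that this bound is at most $5\La^2$ and the bound for $Y$ in
\eqref{decay} is at most $\eta/2$. If $T$ were finite, \eqref{boot} would persist
beyond $T$ by continuity. Therefore $T=\infty$.

\medskip
{\bf STEP 4.} (Convergence.) What remains is standard (cf. \cite{Ha82}). By
\eqref{decay}, $\int_\tau^\infty\max_M|\partial_tg|_{g(t)}\,dt<\infty$, so the
metrics $g(t)$ are uniformly equivalent. Let $\hat D$ be the connection of
$g(\tau)$ and let $P=D-\hat D$. Then $\partial_tP$ is a linear combination of
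contractions of $g^{-1}\otimes DS$. For any tensor $Q$, the derivative $\hat D^kQ$
is linear in $Q,DQ,\dots,D^kQ$, with coefficients polynomial in the $\hat D^iP$,
$i<k$. Taking $Q=\partial_tP$ and integrating in time, we see from \eqref{decay}
by induction on $k$ that every $\hat D^kP$ is bounded. Taking $Q=\partial_tg$ then
gives
\[
|\partial_t\hat D^kg|=O(e^{-\alpha\gamma t})\qquad\text{for every }k.
\]
So $g(t)$ converges exponentially in every $C^k$ norm to a metric in $\cK$. The
limit has $S=0$ by \eqref{decay}, that is, it is K\"ahler-Einstein. \qed

\section{Proof of Theorem \ref{main2}}\label{secmain2}

Pre-stability served only to provide \eqref{eqgap}. We now obtain that inequality
by comparison with the background metric.

\medskip
{\bf STEP 1.} (Equivalence of metrics at time $\tau$.) Let $(\oo_1,\oo_2)$ be
either $(\oo,\oo_0)$ or $(\oo_0,\oo)$, so that $\oo_2=\oo_1+\pbp\psi$ with
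$|\psi|\le B$. Put $u=\tr_{\oo_1}\oo_2$. Both metrics have bounded curvature, so
the Chern-Lu inequality \cite{Lu} gives $\Delta_{\oo_1}\log u\ge-L-Lu$ with
$L=L(\La,\oo)>0$. Since $\Delta_{\oo_1}\psi=u-n$, we have $u\le L+n(L+1)$ at a
maximum point of $\log u+(L+1)\psi$. Hence
\[
u\le\big(L+n(L+1)\big)e^{2(L+1)B}\qquad\text{on }M.
\]
As $|\partial_tg|$ is bounded on $[0,\tau]$, it follows that
$K^{-1}\oo\le\oo_{g(\tau)}\le K\oo$ with $K=K(B,\La,\oo)$.

\medskip
{\bf STEP 2.} (The spectral gap.) Inequality \eqref{eqgap} is equivalent to
\[
\|\db X\|^2\ge\gamma\min_{W\in\fh}\|X-W\|^2\qquad
\text{for all smooth $(1,0)$ vector fields }X .
\]
For the fixed metric $\oo$ this holds with some $\gamma>0$, because $\db^*\db$ is
elliptic with kernel $\fh$. Neither $\db$ nor $\fh$ depends on the metric, so both
sides change by bounded factors when we pass to a uniformly equivalent metric (a
comparison of this kind is used in \cite{PSSW2}). Thus there is
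$\gamma=\gamma(K,\oo)>0$ such that \eqref{eqgap} holds whenever
$(2K)^{-1}\oo\le\oo_g\le2K\oo$.

\medskip
{\bf STEP 3.} (Conclusion.) Repeat Section \ref{secmain} with this $\gamma$, adding
to \eqref{boot} the condition $\frac12g(\tau)\le g(t)\le2g(\tau)$. Then
\eqref{eqgap}, and with it \eqref{decay}, holds on $[\tau,T)$. Integrating
$\partial_tg=-S$ gives
\[
e^{-C\ee^\alpha}g(\tau)\le g(t)\le e^{C\ee^\alpha}g(\tau).
\]
For small $\ee$ the added condition is therefore strictly improved, as are the
other two. So $T=\infty$, and the flow converges as before. \qed

\end{document}
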